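\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\LG{\mathrm{LG}}
\def\gl{\mathfrak{gl}}
\def\ve{\varepsilon}
\def\id{\mathrm{id}}
\def\wt{\mathrm{wt}}
\def\ev{\mathrm{ev}}
\def\Supp{\mathrm{Supp}}
\def\bI{\mathbf I}
\def\sm{\smallsetminus}

\begin{document}

\title[Links--Gould polynomials of alternating links]{Signs and supports of the Links--Gould polynomials of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

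\thanks{{\em Key words and phrases:} Links--Gould invariants, alternating links, Kauffman states, ear decompositions.}

\begin{abstract}
Harper and Kohli proved that the Links--Gould polynomial $\LG^{2,1}$ of an alternating link is alternating. We prove this for the whole family $\LG^{m,1}$, $m\ge1$, by expanding the invariant over $m$-tuples of Kauffman states. For $m=2$ we also determine which coefficients are non-zero: they fill an octagon that can be read off the Seifert graph. This completes the proof of the strong Ishii conjecture of Harper, Kohli, Song and Tahar.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

For every $m\ge1$ the quantum superalgebra $U_q\gl(m|1)$ has a family of simple modules of dimension $2^m$, indexed by a parameter $\alpha$. The associated invariant of oriented links is the Links--Gould polynomial $\LG^{m,1}(L)$, see \cite{LinksGould,DW,KPM}. It is a Laurent polynomial in $q$ and $\tau=q^{-\alpha}$, often written in the variables
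\[ t_0=\tau^2,\qquad t_1=q^2\tau^{-2}. \]
The first two members of the family are the Alexander polynomial $\Delta_L$ and the invariant $\LG=\LG^{2,1}$. Kohli and Patureau-Mirand \cite{KPM} showed that for all $m$ and $L$
\begin{equation}\label{eq.KPM}
  \LG^{m,1}(L)\big|_{q=-1}=\Delta_L(\tau^2)^m .
\end{equation}

By theorems of Crowell \cite{Crowell} and Murasugi \cite{Murasugi}, the coefficients of the Alexander polynomial of an alternating link alternate in sign and have no gaps. Ishii \cite{Ishii} conjectured that the first property holds for $\LG$. Harper, Kohli, Song and Tahar added the second one in their strong version of his conjecture \cite[Conjecture~1.3]{HKST}: $\LG$ should have \emph{no interior zeros}, meaning that its support contains every lattice point of its convex hull. Garoufalidis, Li and Yu verified both properties for the alternating knots with at most $19$ crossings \cite{GLY}. The statement on signs is now a theorem of Harper and Kohli \cite[Theorem~1.1]{HK}. Our first result extends it from $m=2$ to all $m$.

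\begin{theorem}\label{thm.signs}
Let $m\ge1$ and let $L$ be an alternating link. There are a monomial $\mathsf u=\pm\tau^aq^b$ and integers $a_{ij}\ge0$ such that
\[
  \LG^{m,1}(L)=\mathsf u\sum_{i,j}(-1)^{i+j}a_{ij}\,t_0^it_1^j,\qquad \sum_{i,j}a_{ij}=|\Delta_L(-1)|^m .
\]
\end{theorem}

The proof in \cite{HK} starts from the entries of the $16\times16$ $R$-matrix of $\LG$. Ours uses the braiding only on highest weight vectors, and gives a state sum for every diagram.

\begin{theorem}\label{thm.states}
Let $m\ge1$ and let $D$ be a connected diagram of a link $L$, cut along an edge. There is a monomial $\mathsf u=\pm\tau^aq^b$ such that
\[
  \LG^{m,1}(L)=\mathsf u\sum_{\mathbf s}\pm\,t_0^{\,i(\mathbf s)}t_1^{\,j(\mathbf s)},
\]
where $\mathbf s$ runs over the $m$-tuples of Kauffman states of $D$ and $i(\mathbf s),j(\mathbf s)\in\BZ$.
\end{theorem}

The monomials are products of the local weights of Lemma~\ref{lem.rules}. For an alternating diagram the sum has $|\Delta_L(-1)|^m$ terms, and then \eqref{eq.KPM} leaves no room for cancellation.

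We next determine the support for $m=2$. Let $D$ be a reduced connected alternating diagram with $c_+$ positive crossings, $c_-$ negative crossings and $s$ Seifert circles, and put $\nu=c_++c_--s+1$. Its Seifert graph can be built from one vertex by attaching $\nu$ paths or cycles, called \emph{ears}, and all the crossings of an ear have the same sign. Let $\omega_+$, resp.\ $\omega_-$, be the largest possible number of positive, resp.\ negative, ears of odd length (see Section~\ref{ssec.ears}).

\begin{theorem}\label{thm.support}
Let $L$ be the link of such a diagram $D$. The coefficient of $t_0^it_1^j$ in $\LG(L)$ is non-zero if and only if
\begin{equation}\label{eq.octagon}
  -c_-\le i+j\le c_+,\qquad |i-j|\le\nu,\qquad -\frac{c_-+\omega_-}{2}\le i,j\le\frac{c_++\omega_+}{2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.holes}
The Links--Gould polynomial of an alternating link has no interior zeros. Together with \cite[Theorem~1.1]{HK}, this proves \cite[Conjecture~1.3]{HKST} and the hole-free part of \cite[Conjecture~1.1]{GLY}.
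\end{corollary}

We neither prove nor disprove the log-concavity and unimodality of the coefficients of $\LG$, which are also conjectured in \cite{HKST,GLY}. Log-concavity does fail for $\LG^{4,1}$, see Example~\ref{ex.hopf}.

For $m=1$, Theorem~\ref{thm.states} is Kauffman's state sum \cite{Kauffman}. For $m=2$, a sum over pairs of Kauffman states was found by Chrisman, Harper, Kohli and Tahar \cite{CHKT}. They report that it is the case $N=2$ of a state model $Q_N$ which Ballinger has presented in talks. We have not seen that model. We expect it to agree with our sum for $N=m$, and we claim no priority for the idea of summing over tuples of states; the point of Theorem~\ref{thm.states} is that such a sum computes $\LG^{m,1}$ for every $m$. The sharp bounds on $i+j$ and $i-j$ in \eqref{eq.octagon} are also in \cite{CHKT}. What Theorem~\ref{thm.support} adds is the third family of bounds and the non-vanishing of every coefficient in the octagon. The least number $\nu-\omega_+-\omega_-$ of even ears is a graph invariant studied by Frank \cite{Frank}.

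\subsection*{Conventions}
For $\LG^{m,1}$ we follow \cite{KPM}, and in Sections~\ref{sec.walks} and~\ref{sec.support} we normalise $\LG$ as in \cite{HK}. We write $[m]=\{1,\dots,m\}$, and for $J,K\subseteq[m]$ we put
\[ \ell(J,K)=\#\{(a,b)\in J\times K: a<b\}. \]
The symbol $\pm$ denotes a sign which may depend on all the indices in the formula. A diagram is \emph{reduced} if it has no nugatory crossing.

\subsection*{Structure of the Paper}
Section~\ref{sec.algebra} recalls the invariant and computes the action of the odd root vectors on a tensor product. Theorems~\ref{thm.states} and~\ref{thm.signs} are proved in Section~\ref{sec.states}. In Section~\ref{sec.walks} we restate the formula of \cite{HK} in terms of Seifert circles and show that the support satisfies \eqref{eq.octagon}. Section~\ref{sec.support} fills the octagon, one ear at a time.

\section{The quantum group and the invariant}\label{sec.algebra}

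\subsection{The modules and the invariant}\label{ssec.setup}
The facts in this subsection are standard; see \cite[Sections~3 and~4.1]{KPM}. We treat $q$, $\tau=q^{-\alpha}$ and $\theta=q^{-\alpha^2}$ as independent variables and put $\BK=\BQ(q,\tau,\theta)$. A \emph{unit} is a Laurent monomial in $q,\tau,\theta$ with coefficient $\pm1$.

Weights are written in an orthogonal basis $e_1,\dots,e_{m+1}$, with $(e_a,e_a)=1$ for $a\le m$ and $(e_{m+1},e_{m+1})=-1$. Put $\beta_a=e_a-e_{m+1}$, so that $(\beta_a,\beta_b)=\delta_{ab}-1$ for $a,b\in[m]$. The element $K_\eta$ of $U=U_q\gl(m|1)$ acts on a vector of weight $\eta'$ by $q^{(\eta,\eta')}$. The lowering generators $F_1,\dots,F_m$ have weights $\beta_{a+1}-\beta_a$, only $F_m$ is odd, and
\[ \Delta(F_a)=F_a\otimes1+K_{\beta_{a+1}-\beta_a}\otimes F_a . \]
The odd root vectors are $f_m=F_m$ and $f_a=F_af_{a+1}-q^{-1}f_{a+1}F_a$ for $a<m$; they differ from those of \cite{KPM} by powers of $-q$. The vector $f_a$ has weight $-\beta_a$, and $f_a^2=0$, $f_af_b=-q^{-1}f_bf_a$ for $a<b$. For $I\subseteq[m]$ let $f_I$ be the product of the $f_a$, $a\in I$, in decreasing order of the indices. Then
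\begin{equation}\label{eq.product}
  f_Jf_K=(-q)^{-\ell(J,K)}f_{J\sqcup K}\quad\text{if }J\cap K=\emptyset,\qquad f_Jf_K=0\quad\text{otherwise}.
\end{equation}

Let $V^+$ be the simple module with a highest weight vector $v^+$ of weight $\alpha e_{m+1}$. The vectors $f_Iv^+$ form a basis of it. Let $V^-$ be the dual module and let $v^-$ be the element of the dual basis which corresponds to $f_{[m]}v^+$. It is a highest weight vector, and
\[ \wt(v^+)+\wt(v^-)=\beta_1+\dots+\beta_m . \]
The module $V^-$ is simple of dimension $2^m$ and $F_1,\dots,F_{m-1}$ kill $v^-$. So, by the Poincar\'e--Birkhoff--Witt theorem, the $f_Iv^-$ form a basis of $V^-$.

The universal $R$-matrix is a diagonal factor times $1+\sum x\otimes y$, where the elements $x$ raise the weight. Hence the braiding $\check R$ satisfies
\begin{equation}\label{eq.braiding}
  \check R(v\otimes y)=\pm q^{(\wt(v),\wt(y))}\,y\otimes v
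\end{equation}
for $v=v^\pm$ and every weight vector $y$. Two of the four duality maps are the usual evaluation and coevaluation. The other two are twisted by signs and by the pivotal element, which acts on each $f_Iv^+$ by a unit.

Cut a diagram of $L$ along an edge to obtain a $(1,1)$-tangle diagram oriented upwards. Color the upward strands by $V^+$ and the downward strands by $V^-$. The Reshetikhin--Turaev functor sends this diagram to the scalar $\vartheta^{w}\,\LG^{m,1}(L)$, where $w$ is the writhe and the twist $\vartheta$ is a unit of degree $1$ in $\theta$. The invariant vanishes on split links, because the quantum dimension of $V^+$ is zero.

\subsection{Root vectors on a tensor product}
Put $k_a=K_{-\beta_a}$.

\begin{lemma}\label{lem.coproduct}
There are even elements $X_{ab}\in U$ of weight $\beta_b-\beta_a$ such that
\[ \Delta(f_a)=f_a\otimes1+k_a\otimes f_a+\sum_{a<b\le m}X_{ab}\otimes f_b . \]
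\end{lemma}
\begin{proof}
For $a=m$ this is the coproduct of $F_m$. Let $a<m$, assume the formula for $a+1$, and put $\kappa=K_{\beta_{a+1}-\beta_a}$ and $[x,y]_q=xy-q^{-1}yx$. We expand $\Delta(f_a)=[F_a\otimes1+\kappa\otimes F_a,\Delta(f_{a+1})]_q$.

The bracket with $F_a\otimes1$ gives $f_a\otimes1$ and terms $X_{ab}\otimes f_b$ of the required weights. In the bracket with $\kappa\otimes F_a$, the term $k_{a+1}\otimes f_{a+1}$ gives $k_a\otimes f_a$. The remaining terms give zero. Indeed $\kappa x=q^{-1}x\kappa$ for $x=f_{a+1}$ and for $x=X_{a+1,b}$, and $F_a$ commutes with $f_b$ for $b\ge a+2$.
\end{proof}

Let $X$ be a tensor product of copies of $V^+$ and $V^-$, and let $v\in X$ be the tensor product of their highest weight vectors. All the $k_a$ act on $v$ by the same unit $\tau_v$, which is multiplicative in $v$. We have
\begin{equation}\label{eq.tau}
  \tau_{v^+}=\tau,\qquad \tau_{v^-}=q^{m-1}\tau^{-1},\qquad \tau_{v^+}\tau_{v^-}=q^{m-1}.
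\end{equation}

\begin{lemma}\label{lem.split}
Let $y$ be a homogeneous vector of any $U$-module, and let $I\subseteq[m]$. Then
\begin{align}
  f_I(v\otimes y)&=\sum_{J\sqcup K=I}\pm q^{-\ell(J,K)}\,\tau_v^{|K|}\;f_Jv\otimes f_Ky,\label{eq.A}\\
  f_Iv\otimes y&=\sum_{J\sqcup K=I}\pm q^{-\ell(J,K)-|K|(|K|-1)}\,\tau_v^{|K|}\;f_J(v\otimes f_Ky).\label{eq.B}
\end{align}
\end{lemma}
\begin{proof}
Every weight of $X$ has the form $\wt(v)-\sum_bn_b\beta_b$ with all $n_b\ge0$. Suppose that $a$ is larger than all the elements of $J$. For $b>a$ the vector $X_{ab}f_Jv$ would have $n_b=-1$, so it is zero. Lemma~\ref{lem.coproduct} therefore gives
\begin{equation}\label{eq.step}
  f_a(f_Jv\otimes y)=f_af_Jv\otimes y\pm\tau_vq^{-|J|}\,f_Jv\otimes f_ay .
\end{equation}

We argue by induction on $|I|$, the case $I=\emptyset$ being trivial. Write $f_I=f_af_{I'}$ with $a=\max I$. Applying $f_a$ to \eqref{eq.A} for $I'$ and using \eqref{eq.step} gives \eqref{eq.A} for $I$, since $\ell(J\cup a,K)=\ell(J,K)$ and $\ell(J,K\cup a)=\ell(J,K)+|J|$.

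For \eqref{eq.B}, rewrite \eqref{eq.step} as
\[ f_Iv\otimes y=f_a(f_{I'}v\otimes y)\pm\tau_vq^{-|I'|}\,f_{I'}v\otimes f_ay \]
and apply the induction hypothesis to both terms. The first one gives the summands with $a\in J$. In the second one, $f_Kf_a=\pm q^{-|K|}f_{K\cup a}$ by \eqref{eq.product}. So the summand $(J,K\cup a)$ occurs with the exponent
\[ -|J|-2|K|-\ell(J,K)-|K|(|K|-1)=-\ell(J,K\cup a)-(|K|+1)|K| \]
of $q$, as required.
\end{proof}

\begin{lemma}\label{lem.duality}
Let $\{v,v'\}=\{v^+,v^-\}$, and consider the cap $\ev$ and the cup on the tensor product of the corresponding modules, in this order.
\begin{enumerate}
\item $\ev(v\otimes f_Jv')$ is a unit if $J=[m]$, and is zero otherwise.
\item The cup sends $1$ to a unit times $f_{[m]}(v\otimes v')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vector $v\otimes f_Jv'$ has weight zero only for $J=[m]$. By the choice of $v^-$, the values $\ev(v^-\otimes f_{[m]}v^+)$ and $\ev(f_{[m]}v^+\otimes v^-)$ are units. Since $\ev$ vanishes on the image of $f_J$ for $J\ne\emptyset$, formula \eqref{eq.B} shows that the second value is a unit times $\ev(v^+\otimes f_{[m]}v^-)$.

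(ii) By \eqref{eq.B} the $4^m$ vectors $f_I(v\otimes f_Jv')$ span the tensor product, so they form a basis. The image of $1$ is killed by every $f_a$. By \eqref{eq.product} it thus involves only basis vectors with $I=[m]$, and since it has weight zero, only the one with $J=\emptyset$. So it is a multiple of $f_{[m]}(v\otimes v')$. To find the factor, compare the coefficients of $f_{[m]}v^+\otimes v^-$ if $v=v^+$, and of $v^-\otimes f_{[m]}v^+$ if $v=v^-$. This coefficient is a unit in the cup by the choice of $v^-$, and a unit in $f_{[m]}(v\otimes v')$ by \eqref{eq.A}.
\end{proof}

\section{A sum over tuples of Kauffman states}\label{sec.states}

Throughout this section $D$ is a connected diagram of $L$, cut open into a long diagram in the plane. Its faces are simply connected, and two of them are unbounded. A \emph{Kauffman state} marks one corner at each crossing, so that every bounded face contains exactly one marker and the unbounded faces contain none.

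After a planar isotopy, $D$ is a stack of slices, each containing one crossing, one cap or one cup. By turning crossings through a right angle where necessary, we may assume that every crossing represents a braiding $\check R$ rather than its inverse.

\subsection{Labels on the faces}
A horizontal line between two slices meets $D$ in $n$ points, with modules $X_1,\dots,X_n$ and highest weight vectors $v_1,\dots,v_n$. These points cut the line into $n+1$ \emph{gaps}. A \emph{labelling} $\bI=(I_0,\dots,I_n)$ assigns a subset of $[m]$ to each gap. We associate with it the vector
\[
  b_\bI=f_{I_0}\Bigl(v_1\otimes f_{I_1}\bigl(v_2\otimes\cdots f_{I_{n-1}}(v_n\otimes f_{I_n}1)\cdots\bigr)\Bigr)\in X_1\otimes\dots\otimes X_n ,
\]
where $1$ spans the trivial module. For $m=1$ this is essentially the change of basis which leads to the reduced Burau representation.

\begin{lemma}\label{lem.rules}
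A slice sends $b_\bI$ to the sum of the vectors $b_{\bI'}$ given by the following transitions, each multiplied by its weight. We only show the labels of the gaps involved. Transitions containing a union which is not disjoint are omitted, and $\gamma$ is a unit which depends only on the slice.
\begin{enumerate}
\item \emph{A crossing}, entered from below by $v$ on the left and $v'$ on the right:
\[ (A,I,B)\to(A\sqcup J,\;K,\;N\sqcup B)\qquad\text{for all }J\sqcup K\sqcup N=I, \]
with weight
$\pm\gamma\,q^{-\ell(J\sqcup K,N)-\ell(J,K)-\ell(A,J)-\ell(N,B)-|K|(|K|-1)}\,\tau_v^{|J|+|K|}\,\tau_{v'}^{|K|+|N|}$.
\item \emph{A cap}: $(A,[m],B)\to(A\sqcup B)$, with weight $\pm\gamma\,q^{-\ell(A,B)}$. There is no transition if the middle label is not $[m]$.
\item \emph{A cup}: $(A)\to(A\sqcup J,\;\emptyset,\;K)$ for all $J\sqcup K=[m]$, with weight
\[ \pm\gamma\,q^{-\ell(J,K)-\ell(A,J)-|K|(|K|-1)+(m-1)|K|}. \]
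\end{enumerate}
\end{lemma}
\begin{proof}
A slice is a module map, so it commutes with $f_A$ and with the operators $f_{I_r}$ further to the left. We may thus compute inside the parenthesis on which $f_A$ acts.

(i) This parenthesis is $v\otimes f_I(v'\otimes f_By)$ for some $y$. By \eqref{eq.A} it is a sum of terms $v\otimes f_{I'}v'\otimes f_Nf_By$ with $I'\sqcup N=I$. By \eqref{eq.braiding},
\[ \check R(v\otimes f_{I'}v')=\pm\gamma\,\tau_v^{|I'|}\,f_{I'}v'\otimes v,\qquad \gamma=q^{(\wt(v),\wt(v'))}. \]
By \eqref{eq.B}, $f_{I'}v'\otimes v\otimes f_Nf_By$ is a sum of terms $f_J\bigl(v'\otimes f_K(v\otimes f_Nf_By)\bigr)$ with $J\sqcup K=I'$. Multiplying out $f_Af_J$ and $f_Nf_B$ by \eqref{eq.product} and collecting the coefficients gives (i).

(ii) Expand $v\otimes f_I(v'\otimes f_By)$ in the same way. By Lemma~\ref{lem.duality}(i), only the term with $I'=I=[m]$ survives the cap.

(iii) By Lemma~\ref{lem.duality}(ii), the cup sends $y$ to a unit times $f_{[m]}(v\otimes v')\otimes y$. Apply \eqref{eq.B} to the vector $v\otimes v'$, for which $\tau_{v\otimes v'}=q^{m-1}$ by \eqref{eq.tau}, and then \eqref{eq.product}.
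\end{proof}

A \emph{history} is a sequence of labellings, one on each line, which starts with $(\emptyset,\emptyset)$ at the bottom and follows these transitions. Its weight is the product of their weights. A cup adds one copy of each letter $a\in[m]$, a cap removes one, and a crossing only moves letters. So the multiset of the letters on a given line is the same in all histories, and every history ends with $(\emptyset,\emptyset)$. Since $b_{(\emptyset,\emptyset)}=v^+$, we obtain
\begin{equation}\label{eq.histories}
  \vartheta^{w}\,\LG^{m,1}(L)=\text{the sum of the weights of all histories}.
\end{equation}

\begin{lemma}\label{lem.parity}
The ratio of the weights of two histories has the form $\pm t_0^it_1^j$ with $i,j\in\BZ$.
\end{lemma}
\begin{proof}
Write $\equiv$ for equality of units up to signs, squares, and factors which depend only on the slice. For a labelling on a given line put
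\[
  \ell(\bI)=\sum_{r<r'}\ell(I_r,I_{r'}),\qquad \pi(\bI)=\prod_{r<r'}\tau_{v_{r'}}^{|I_r|},\qquad \chi(\bI)=q^{\ell(\bI)}\pi(\bI).
\]
Thus $\pi$ gives each letter the factor $\tau_v$ of each strand to its right. We claim that a transition $\bI\to\bI'$ in a history has weight $\equiv\chi(\bI)\chi(\bI')$.

Splitting an entry $J\sqcup K$ of a sequence into consecutive entries $J,K$, or merging them, changes $\ell(\bI)$ by $\pm\ell(J,K)$. This accounts for all the terms $\ell(\cdot,\cdot)$ in Lemma~\ref{lem.rules}. The exponent $|K|(|K|-1)$ is even. At a crossing, $\pi$ changes by $\tau_v$ for each letter of $J$, by $\tau_v\tau_{v'}^{-1}$ for each letter of $K$, and by $\tau_{v'}^{-1}$ for each letter of $N$. This proves the claim for crossings.

At a cup or a cap we also insert or delete an entry $[m]$. Let $p$ be the number of letters to the left of this entry. A letter $a$ on the left changes $\ell(\bI)$ by $\pm(m-a)$, and one on the right by $\pm(a-1)$. Modulo $2$, the total change is $(m-1)p$ plus a number which depends only on the multiset of the letters. By \eqref{eq.tau}, the two strands which appear or disappear change $\pi$ by $q^{\pm(m-1)p}$. So $p$ drops out, and the claim follows for caps. At a cup the new letters multiply $\pi$ by a further factor $\equiv q^{(m-1)|J|}\equiv q^{(m-1)|K|}$, which proves the claim for cups.

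The values of $\chi$ telescope along a history, and $\theta$ occurs only in the constants $\gamma$. So the ratio of two weights is $\pm\tau^{2a}q^{2b}=\pm t_0^{a+b}t_1^b$ for some $a,b\in\BZ$.
\end{proof}

\subsection{Histories and Kauffman states}
\begin{lemma}\label{lem.bijection}
The histories are in bijection with the $m$-tuples of Kauffman states of $D$.
\end{lemma}
\begin{proof}
The transitions constrain each letter separately, so it suffices to treat $m=1$. A history then gives each gap an occupation number $0$ or $1$. At each crossing, mark the lower corner if the gap below the crossing is empty. Otherwise mark the corner to which the letter moves: left, upper or right.

Let $R$ be a face. Since $R$ is simply connected, collapsing each horizontal segment in $R$ to a point gives a tree, whose edges we direct upwards. Its leaves are the local minima and maxima of $R$; if $R$ is unbounded, we count its bottom end as a minimum and its top end as a maximum. The tree forks upwards at each cup which has $R$ on its outer side, and two branches join at each such cap. The rules of Lemma~\ref{lem.rules} say exactly that the occupation numbers form a flow with values in $\{0,1\}$ on these trees, with the following sources:
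\begin{itemize}
\item $+1$ at each marker and at each upward fork;
\item $-1$ at each maximum other than a top end.
\end{itemize}
(A marker at a lower corner cancels the sink at that corner.)

In a tree of this kind, the number of maxima exceeds the number of upward forks by one. So the sources in $R$ add up to zero if and only if $R$ contains one marker, when $R$ is bounded, and no marker, when $R$ is unbounded. Thus the markers of a history form a Kauffman state. They determine the history, because a flow on a tree is determined by its sources.

Conversely, a Kauffman state determines an integer flow on each tree. Cut the tree at an edge and consider the component which contains the lower end of this edge, with the cut as an additional maximum. The same count shows that the flow through the edge is the number of markers in this component, plus $1$ if the component contains a top end. In the latter case the face has no marker. So the flow takes values in $\{0,1\}$ and is a history.
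\end{proof}

\subsection{Proofs of Theorems~\ref{thm.states} and~\ref{thm.signs}}
\begin{proof}[Proof of Theorem~\ref{thm.states}]
A positive crossing contributes a factor $\theta$ to its constant $\gamma$, and a negative crossing a factor $\theta^{-1}$. So $\theta$ cancels from \eqref{eq.histories}. The theorem now follows from Lemmas~\ref{lem.parity} and~\ref{lem.bijection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.signs}]
If $L$ is split, then $\LG^{m,1}(L)=0=\Delta_L$. Otherwise $L$ has a connected alternating diagram. Its Kauffman states correspond to the spanning trees of a checkerboard graph, and their number is $|\Delta_L(-1)|$ \cite{Crowell,Kauffman}. So the sum in Theorem~\ref{thm.states} has $|\Delta_L(-1)|^m$ terms.

Put $q=-1$ and $\tau=\sqrt{-1}$, so that $t_0=t_1=-1$ and $|\mathsf u|=1$. Each term becomes $1$ or $-1$, and by \eqref{eq.KPM} the sum has absolute value $|\Delta_L(-1)|^m$. Hence all the terms take the same value. After changing the sign of $\mathsf u$ if necessary, each term is therefore of the form $(-1)^{i+j}t_0^it_1^j$.
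\end{proof}

\begin{example}[Hopf link]\label{ex.hopf}
Take the braid $\sigma_1^2$ and close its second strand on the right. Letters in the two outer gaps never leave them, so these gaps stay empty. The cup thus puts $[m]$ between the braided strands. The first crossing keeps a subset $K$ there and sends $N=[m]\sm K$ to the right, and the second crossing must send $K$ to the right. Up to a constant, the weight is $\pm\tau^{2|K|}q^{-2\ell(K,N)-|K|(|K|-1)}$. Theorem~\ref{thm.signs} fixes the signs, and we recover the known value
\[ \LG^{m,1}=\mathsf u\prod_{a=0}^{m-1}\bigl(1-\tau^2q^{-2a}\bigr). \]
For $m=4$, the coefficient of $\tau^4$ in the product is $q^{-2}+q^{-4}+2q^{-6}+q^{-8}+q^{-10}$. So the coefficients of $\LG^{4,1}$ of an alternating link need not be log-concave.
\end{example}

\section{Walks on the Seifert circles}\label{sec.walks}

From now on $m=2$, and $D$ is a reduced connected alternating diagram on $S^2$ of a link $L$ with $\mu$ components. We allow the circle without crossings. We write $\Supp(D)\subset\BZ^2$ for the support of $\LG(L)$. It is invariant under $(i,j)\mapsto(j,i)$, because $\LG$ is symmetric in $t_0$ and $t_1$ \cite[Remark~5.3]{HK}.

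\subsection{The formula of Harper and Kohli}
An edge of $D$ has \emph{type~I} if it leaves a crossing as the over-strand, and \emph{type~II} otherwise. The oriented smoothing joins edges of the same type. So each Seifert circle has a type, and each crossing joins a circle of type~I to a circle of type~II, at two points which we call its \emph{feet}. The Seifert graph $\Sigma$, whose vertices are the circles and whose edges are the crossings, is therefore bipartite. It is connected, and it has no bridge because $D$ is reduced.

The \emph{forward} direction on an edge goes from its under-crossing to its over-crossing. These directions are consistent along each Seifert circle.

We regard a set $S$ of crossings as an orientation of $\Sigma$: a crossing points to its circle of type~I if it belongs to $S$, and to its circle of type~II otherwise. A \emph{forward walker} for $S$ starts anywhere on the circles and moves forward. When it meets a foot of a crossing, it continues from the foot on the circle to which this crossing points. A \emph{backward walker} does the same in the opposite direction. On the diagram itself, a forward walker leaves every crossing along the under-strand, and a backward walker along the over-strand.

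Fix a base point $*$ inside an edge. A pair $(S,S')$ is \emph{good} if every forward walker for $S$ and every backward walker for $S'$ reaches $*$. Write $\ve(S)$ for the sum of the signs of the crossings in $S$.

\begin{theorem}[{\cite[Theorem~8.2]{HK}}]\label{thm.HK}
For every base point,
\[
  (-1)^{\mu-1}\,\LG(L;-t_0,-t_1)=\sum_{(S,S')\ \mathrm{good}}t_0^{\,\ve(S\sm S')}\,t_1^{\,\ve(S'\sm S)} .
\]
\end{theorem}

In \cite{HK} the base point lies on an edge of type~I, and $S$ and $S'$ are the sets attached to an under-tree and an over-tree. To treat an edge of type~II, reverse the orientation of $L$. This keeps the signs and the forward direction and exchanges the types. So it replaces $S$ and $S'$ by their complements, which exchanges $t_0$ and $t_1$ on the right-hand side. It has the same effect on the left-hand side by \cite[Remark~5.3]{HK}. For the circle without crossings both sides equal $1$.

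Thus $\Supp(D)$ is the set of the \emph{exponents} $\bigl(\ve(S\sm S'),\ve(S'\sm S)\bigr)$ of the good pairs, and we are free to choose the base point.

\subsection{Ears}\label{ssec.ears}
Recall that all the crossings on a cycle of $\Sigma$ have the same sign. Indeed, the sign of a crossing is determined by the type of one of its circles and by the side of this circle on which it lies. Two consecutive crossings of a cycle lie on the same side of their common circle, since the rest of the cycle connects them without meeting it. So each block of $\Sigma$ has a sign.

Fix a vertex $\Sigma_0$ of $\Sigma$. An \emph{ear decomposition} is a chain of subgraphs
\[ \Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_\nu=\Sigma \]
in which $\Sigma_r$ is obtained by attaching to $\Sigma_{r-1}$ a path or a cycle, the $r$-th \emph{ear}, whose ends lie in $\Sigma_{r-1}$ and whose edges and inner vertices are new. Every connected graph without bridges has one. Each ear lies on a cycle, so it has a sign. We let $\omega_\pm$ be the maximum, over all ear decompositions, of the number of ears of sign $\pm$ and odd length.

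Both maxima are attained by a single decomposition. Indeed, the ears in a block form an ear decomposition of this block, starting at its vertex nearest to $\Sigma_0$, and such decompositions of the blocks can be chosen independently.

\subsection{The support lies in the octagon}
\begin{proposition}\label{prop.upper}
Every $(i,j)\in\Supp(D)$ satisfies \eqref{eq.octagon}.
\end{proposition}
\begin{proof}
Let $(i,j)$ be the exponent of a good pair $(S,S')$, with base point on the circle $C$. The bounds on $i+j=\ve(S\triangle S')$ are clear. By following walkers we see that, in each of the orientations $S$ and $S'$, every vertex of $\Sigma$ has a directed path to $C$.

Let $B$ be a block with $c_B$ edges and $s_B$ vertices. Apart from the vertex nearest to $C$, let it have $n_1$ vertices of type~I and $n_2$ of type~II. Each of these $s_B-1$ vertices has an outgoing edge in $B$. So $|S\cap B|$ and $|S'\cap B|$ lie in the interval $[n_2,\,c_B-n_1]$, of length $c_B-s_B+1$. These lengths add up to $\nu$, whence $|i-j|=|\ve(S)-\ve(S')|\le\nu$.

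Now direct the edges of $S\sm S'$ from type~II to type~I, and leave the other edges of $\Sigma$ undirected. This mixed graph is strongly connected: we can reach $C$ by following $S$, and we can reach any vertex from $C$ by following $S'$ in reverse. By a theorem of Boesch and Tindell \cite{BT}, the undirected edges of a strongly connected mixed graph without bridges can be oriented so that it stays strongly connected. A strongly connected digraph has an ear decomposition, starting at any given vertex, in which the ears are directed.

Along a directed ear the types of the vertices alternate, so an ear of length $k$ contains at most $\lceil k/2\rceil$ edges of $S\sm S'$. Summing over the ears of each sign, we find that $S\sm S'$ has at most $(c_++\omega_+)/2$ positive and at most $(c_-+\omega_-)/2$ negative crossings. This gives the bounds on $i$, and those on $j$ follow by symmetry.
\end{proof}

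\section{Filling the octagon}\label{sec.support}

For $k\ge1$ put
\[ Q_k=\{(i,j)\in\BZ^2:\ 0\le i+j\le k,\ |i-j|\le1\}. \]
We will show that an ear of length $k$ and sign $\ve$ adds the Minkowski summand $\ve Q_k$ to the support.

\subsection{Attaching an ear}\label{ssec.attach}
Let $z_1,\dots,z_k$ be the crossings of the last ear of an ear decomposition, in order, and let $\ve$ be its sign. The ear starts at a foot $x$ of $z_1$ on a circle $C$ and ends at a foot $y$ of $z_k$, possibly on the same circle. Smooth these crossings and discard the $k-1$ inner circles of the ear. The result is a reduced connected alternating diagram $D'$ with Seifert graph $\Sigma_{\nu-1}$, and with the same types and forward directions as $D$.

For both diagrams we put the base point $*$ on $C$ immediately after $x$ in the forward direction. Given an orientation $S$ for $D'$ and $0\le p\le k$, let $S_p$ be its extension to $D$ in which $z_1,\dots,z_p$ point towards the start of the ear and $z_{p+1},\dots,z_k$ towards its end.

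\begin{lemma}\label{lem.ear}
If $(S,S')$ is good for $D'$, then $(S_p,S'_{p'})$ is good for $D$ whenever $1\le p\le k$ and $0\le p'\le k-1$. Consequently
\[ \Supp(D')+\ve\xi\subseteq\Supp(D) \]
for every $\xi\in Q_k$, except possibly for $\xi=0$ when $k=1$.
\end{lemma}
\begin{proof}
A walker on an inner circle of the ear leaves it through a crossing which points away from it. It then keeps its direction along the ear, and comes out at $x$ or at $y$.

Consider a forward walker on the circles of $D'$. At $x$ it stays on $C$, since $p\ge1$, and it reaches $*$ at once. At $y$ it stays on its circle if $p<k$; if $p=k$, it runs through the ear to $x$ and reaches $*$. So it either moves as it does in $D'$ or takes a shortcut to $*$.

A backward walker stays on its circle at $y$, since $p'<k$. If it is on a circle of $D'$ and outside the short arc from $x$ to $*$, it cannot meet $x$ before $*$. So it moves as in $D'$ and reaches $*$. A backward walker which starts in the ear or in the short arc comes out at $y$ or leaves $x$ along $C$, and we are in the previous case. Hence the pair is good.

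On the ear, $S_p$ and $S'_{p'}$ differ at $|p-p'|$ consecutive crossings. Since the types alternate, these crossings belong alternately to $S_p\sm S'_{p'}$ and to $S'_{p'}\sm S_p$. So the exponent is shifted by $\ve\xi$, where $\xi\in Q_k$ has coordinate sum $|p-p'|$. This sum takes all the values $1,\dots,k$, and also $0$ if $k\ge2$. Two points of $Q_k$ with the same sum differ at most by an exchange of coordinates, and both supports are invariant under this exchange. The inclusion follows.
\end{proof}

\subsection{Ears of length one}
When $k=1$, we will need the missing shift $\xi=0$ on one side of the octagon only. Here we use that the diagram lies on the sphere.

\begin{lemma}\label{lem.chord}
Let $k=1$, and let $(S,S')$ be a good pair for $D'$ such that $S\triangle S'$ is the set of all crossings of sign $-\ve$. Then $(S_1,S'_1)$ is good for $D$, and it has the same exponent.
\end{lemma}
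\begin{proof}
\emph{Step 1: white faces.} In the checkerboard coloring of an alternating diagram, two corners have the same color if and only if, looking into them from their crossings, one sees the under-strand on the same side. Call a corner \emph{lateral} if it lies between an incoming and an outgoing edge. The lateral corners at the crossings of sign $\ve$ and the non-lateral corners at the crossings of sign $-\ve$ then have the same color, which we call white.

The two lateral corners at $z_1$ lie in different white faces $R_x$ and $R_y$. Otherwise a simple closed curve through these corners would meet $D$ only at $z_1$, and both strands would cross it in the same direction. These two faces are also faces of $D'$, with $x,*\in\partial R_x$ and $y\in\partial R_y$. In particular $y\notin\partial R_x$.

At each crossing of $D'$, the forward walkers for $S$ leave along one half of the under-strand, and the backward walkers for $S'$ along one half of the over-strand. These halves bound a corner, the \emph{chosen} corner. It is lateral exactly when the two halves have the same type, that is, when the crossing is not in $S\triangle S'$. By hypothesis, all the chosen corners are therefore white.

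\smallskip\emph{Step 2: every corner of $R_x$ is chosen.} Let $H$ be the plane digraph whose vertices are the white faces of $D'$ and whose edges are the crossings, each directed towards its chosen corner. A walker on $D'$ always runs along one white face, and it changes faces only along directed edges of $H$. So every vertex of $H$ has a directed path to $R_x$.

If some corner of $R_x$ is not chosen, then an edge of $H$ leaves $R_x$, and $H$ has a directed cycle. Draw it as a simple closed curve $\Gamma$ which meets $D'$ only at crossings. At each of them $\Gamma$ heads into the chosen corner. So the forward walkers leave all these crossings on one and the same side of $\Gamma$, and the backward walkers leave them on the other side. Thus the forward walkers cannot escape from the first side, nor the backward walkers from the second. Since $*$ lies on one side only, $(S,S')$ is not good, a contradiction.

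\smallskip\emph{Step 3: the extension.} By Step~2, the backward walker for $S'$ which starts at $x$ runs along $\partial R_x$, so it reaches $*$ without meeting $y$. In $D$, with the orientation $S'_1$, a backward walker moves as in $D'$ until it meets $*$ or $y$. At $y$ it jumps to $x$, and then it reaches $*$. The forward walkers for $S_1$ reach $*$ by Lemma~\ref{lem.ear}. Finally $z_1\notin S_1\triangle S'_1$, so the exponent is unchanged.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm.support} and Corollary~\ref{cor.holes}}
\begin{proposition}\label{prop.lower}
If an ear decomposition of $\Sigma$ has ears of lengths $k_1,\dots,k_\nu$ and signs $\ve_1,\dots,\ve_\nu$, then
\[ \ve_1Q_{k_1}+\dots+\ve_\nu Q_{k_\nu}\subseteq\Supp(D). \]
\end{proposition}
\begin{proof}
For $\nu=0$ both sides are $\{0\}$. Let $\nu\ge1$, let $D'$ be as in Section~\ref{ssec.attach}, and let $\Omega'$ be the sum of the first $\nu-1$ terms. By induction $\Omega'\subseteq\Supp(D')$. By Lemma~\ref{lem.ear}, it remains to show that $\Omega'\subseteq\Supp(D)$ when $k_\nu=1$. We assume $\ve_\nu=1$; for $\ve_\nu=-1$, exchange all signs in what follows.

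Let $\xi=\xi_1+\dots+\xi_{\nu-1}$ with $\xi_r\in\ve_rQ_{k_r}$. Suppose that the coordinate sum of some $\xi_r$ is not the smallest one in $\ve_rQ_{k_r}$. Then $\xi_r-\eta\in\ve_rQ_{k_r}$ for $\eta=(1,0)$ or for $\eta=(0,1)$. So $\xi\in\Omega'+\eta$, and Lemma~\ref{lem.ear} applies. Otherwise the coordinate sum of $\xi$ is $-c_-$. A good pair for $D'$ with exponent $\xi$ then differs exactly at the negative crossings, and Lemma~\ref{lem.chord} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.support}]
Choose an ear decomposition with $\omega_+$ positive and $\omega_-$ negative odd ears. By Propositions~\ref{prop.upper} and~\ref{prop.lower}, it suffices to show that every lattice point $(i,j)$ satisfying \eqref{eq.octagon} lies in $\sum_r\ve_rQ_{k_r}$. Put $\sigma=i+j$ and $\delta=i-j$. Then $\sigma\equiv\delta\pmod 2$, and \eqref{eq.octagon} reads
\[
  -c_-\le\sigma\le c_+,\qquad|\delta|\le\nu,\qquad \sigma+|\delta|\le c_++\omega_+,\qquad -\sigma+|\delta|\le c_-+\omega_- .
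\]

Let $T_r$ be the set of integers from $0$ to $\ve_rk_r$. In these coordinates, $\ve_rQ_{k_r}$ consists of the points $(\sigma_r,0)$ with $\sigma_r\in T_r$ even and $(\sigma_r,\pm1)$ with $\sigma_r\in T_r$ odd. So it is enough to write $\sigma=\sum_r\sigma_r$ with $\sigma_r\in T_r$ and with at least $|\delta|$ odd terms. The number of odd terms automatically has the parity of $\delta$.

The sums of the largest and of the smallest odd elements of the sets $T_r$ are
\[ \sigma^+=c_++\omega_+-\nu\qquad\text{and}\qquad\sigma^-=-(c_-+\omega_--\nu). \]
If $\sigma^-\le\sigma\le\sigma^+$, we can take all the $\sigma_r$ odd, or all but one, according to the parity of $\sigma$. This suffices because $|\delta|\le\nu$ and $\delta\equiv\sigma\pmod2$.

If $\sigma>\sigma^+$, start from the largest odd elements and increase $\sigma-\sigma^+$ of them by one. This is possible because $\sigma\le c_+=\sum_r\max T_r$, and each $\max T_r$ exceeds the largest odd element of $T_r$ by at most one. There remain
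\[ \nu-(\sigma-\sigma^+)=c_++\omega_+-\sigma\ge|\delta| \]
odd terms. The case $\sigma<\sigma^-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.holes}]
If $L$ is split, its support is empty. Otherwise $L$ has a reduced connected alternating diagram, and by Theorem~\ref{thm.support} its support is the set of all lattice points of a convex polygon.
\end{proof}

\begin{example}[trefoil and figure-eight knot]
The Seifert graph of the positive trefoil consists of three parallel edges, and its ears have lengths $2$ and $1$. So the support is $Q_2+Q_1=\{0,1,2\}^2\sm\{(2,2)\}$. The figure-eight knot has one ear of length $2$ of each sign, and its support is $Q_2+(-Q_2)=\{-1,0,1\}^2$. Both agree with the polynomials computed in \cite[Section~5.3]{HK}.
\end{example}

\begin{remark}
\begin{enumerate}
\item \emph{Invariance.} The proof shows that $\Supp(D)=\sum_r\ve_rQ_{k_r}$ for an optimal ear decomposition. Hence all the bounds in \eqref{eq.octagon} are attained. In particular $\omega_+$ and $\omega_-$ depend only on $L$, and not on the reduced alternating diagram or on the vertex $\Sigma_0$.
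\item \emph{Other ranks.} We do not know whether $\LG^{m,1}$ of an alternating link can have interior zeros for $m\ge3$. Nor do we know whether Theorem~\ref{thm.signs} extends to the invariants $\LG^{m,n}$ with $m,n\ge2$; our proof relies on the monomial coefficients in Lemma~\ref{lem.split}.
\end{enumerate}
\end{remark}

\end{document}
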